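\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm e}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\one}{\mathbf 1}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\tlife}{t_{\mathrm{life}}}
\newcommand{\lm}{{\vdash}}
\newcommand{\rmk}{{\dashv}}

\begin{document}

\title{Failure of the Arrhenius and Eyring--Kramers laws\\ in the thermodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider a ring of $N$ overdamped Brownian particles at temperature $\eps$, with a translation-invariant nearest-neighbour interaction. For fixed $N$, metastable times obey the Arrhenius law, and degenerate saddles affect only the prefactor. We show that this is false in the limit $N\to\infty$. For a nonempty open set of interactions, which contains trigonometric polynomials, the mean time $t$ that one particle needs to leave its well is such that $\eps\log t$ has no limit as $\eps\to0$. The same holds for the inverse spectral gap. Moreover, no algorithm can approximate the activation energy of a given interaction. These results follow from an explicit formula for both times, which is uniform in $N$, stable under perturbations, and involves the counting function of an arbitrary set of integers decidable in logarithmic space.
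\end{abstract}

\noindent{\small 2020 {\it Mathematical Subject Classification.} 60J60, 60K35 (primary), 82C31, 03D35 (secondary)}

\tableofcontents

\section{Introduction}

When $\eps$ is small, the solution of
\begin{equation}\label{sde}
dx_t=-\nabla V(x_t)\,dt+\sqrt{2\eps}\,dB_t
\end{equation}
stays near local minima of $V$ for long times. The mean time $t(\eps)$ needed to leave one of them is described at two levels of precision. The Arrhenius law states that
\begin{equation}\label{arr}
\eps\log t(\eps)\longrightarrow\Gamma\qquad(\eps\to0),
\end{equation}
where the activation energy $\Gamma$ is the height of a barrier. The Eyring--Kramers law \cite{Eyr,Kra} adds that $t(\eps)\e^{-\Gamma/\eps}$ tends to a constant, given by the Hessians at the minimum and at the saddle.

In finite dimension, \eqref{arr} is very general \cite{FW}. For the inverse spectral gap, it holds for every smooth potential on a compact manifold \cite{HKS}. The prefactor was established for Morse functions in \cite{BEGK,HKN}. Berglund and Gentz \cite{BG10} showed that nonquadratic saddles multiply it by a power of $\eps$, and further degenerate cases are treated in \cite{ABM,AJV,Del,WZ}. In all these works the degeneracy leaves \eqref{arr} intact.

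The model problem of \cite{BG10} is a ring of coupled bistable particles \cite{BFG}, and for such systems one wants laws that hold uniformly in the number $N$ of particles. These are known when the ring approximates a field on an interval of fixed length \cite{BBM,BG13}; see \cite{BDG} for the spectral gap of such fields. When the physical size diverges, entropy competes with energy. For the Ising model in infinite volume an activation energy still exists, although it is no longer the height of a barrier \cite{DS,CM}. This raises the question whether there is a general Arrhenius law in the thermodynamic limit, which an Eyring--Kramers law could then refine. The most favourable setting is a one-dimensional chain with a bounded nearest-neighbour interaction,
\begin{equation}\label{chain}
V(x)=\sum_{i\in\mathbb Z/N\mathbb Z}W(x_i,x_{i+1}),\qquad x_i\in\T,
\end{equation}
where $\T$ is a three-dimensional torus. Such chains have no phase transition at positive temperature.

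We show that the answer is negative, even in this setting.
\begin{itemize}
\item There is a nonempty set of interactions $W$, open for the uniform norm, on which \eqref{arr} fails in the thermodynamic limit. It fails both for the mean time that one particle needs to leave its well and for the inverse spectral gap (Corollary~\ref{cor:open}). Analyticity or genericity of $W$ therefore cannot restore the law.
\item No algorithm can approximate the activation energy of a given trigonometric polynomial $W$ (Corollary~\ref{cor:undec}).
\item When the activation energy exists, it can be a noncomputable number, and the prefactor can be larger than every power of $1/\eps$ (Corollary~\ref{cor:real}).
\end{itemize}
All three statements follow from Theorem~\ref{thm:main}, which determines both times for every $N$.

The cause is a degeneracy that cannot occur in fixed dimension. The particle can leave its well through many exits of equal height. There is one for each $n$ in a set $A$ of integers, located at distance $n$ along the chain. At temperature $\eps$ the system explores exponentially large distances, so the growth of $A$ enters the exponent. The set $A$ is selected by a computation which is driven by thermal noise and involves a bounded number of particles at any time. This bound is what makes the phenomenon stable under perturbations.

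Computation by Brownian motion goes back to Bennett \cite{Ben}, and the fact that a deterministic machine remains correct when its steps may be reversed to Lewis and Papadimitriou \cite{LP}. Embedded computations have been used to prove undecidability of the spectral gap of quantum Hamiltonians \cite{CPW,BCLP}, slow relaxation of constrained chains \cite{BGKL}, and divergence of Gibbs states at zero temperature \cite{CH}. The last phenomenon is impossible for chains with finitely many spin values and finite range \cite{Bre}. Relaxation slower than \eqref{arr} is known for chains with hard kinetic constraints, such as the East model \cite{AD}. We know of no earlier counterexample to \eqref{arr} for unconstrained dynamics with a bounded short-range interaction. Our estimates use the classical methods of canonical paths \cite{DiS} and block dynamics \cite{Mar}.

Section~\ref{sec:constr} constructs the potentials and describes their geometry. Section~\ref{sec:res} states the results, and Section~\ref{sec:proofs} proves them.

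\section{Construction of the potentials}\label{sec:constr}

\subsection{Pebble automata}

An \emph{automaton with $k$ pebbles} works on the sites $1,\dots,n-1$, between end markers $\lm$ at $0$ and $\rmk$ at $n\ge2$. It has a head, which is in one of finitely many states, and $k$ numbered pebbles. We call the head and the pebbles \emph{tokens}; several tokens may share a site.

The states $q_{\rm yes}$ and $q_{\rm no}$ are final, and every other state points left or right. In one step, the automaton reads the site of the head and its neighbour in that direction. As a function of what it reads, it changes state and redistributes the tokens of these two sites between them. If the neighbour is an end marker, only the state changes.

The automaton starts in a non-final state $q_0$, with all tokens on site $n-1$. It \emph{decides} $A\subset\{2,3,\dots\}$ if for each $n$ it stops with all tokens on site $n-1$, in state $q_{\rm yes}$ if $n\in A$ and in state $q_{\rm no}$ otherwise. A run never repeats a configuration, so it has $O(n^{k+1})$ steps. Each pebble can serve as a counter with $n-1$ values. Every set for which a Turing machine decides whether $n\in A$ with $O(\log n)$ cells of memory is decided by such an automaton, for some $k$ \cite{RS}.

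Let $\mathcal C_n$ be the set of configurations reachable from the initial one by steps taken forwards \emph{or backwards}. By determinism, all of them lead to the same final configuration. Hence
\begin{equation}\label{sound}
\mathcal C_n\text{ contains exactly one configuration in state $q_{\rm yes}$ if $n\in A$, and none otherwise.}
\end{equation}
From now on we fix an automaton deciding $A$, and set
\[
\eta=\frac1{100(k+3)},\qquad\kappa=\frac1{20}.
\]

\subsection{Symbols and rules}

The \emph{symbols} are $0$ (empty site), $\star$ (defect), $P$ (runner), the markers $\lm,\rmk$, and the nonempty sets of tokens, where a head comes with its state. We write $\sigma_0$ and $\sigma_{\rm yes}$ for the set of all tokens, with the head in state $q_0$ and $q_{\rm yes}$ respectively. Each symbol $s$ has an energy $E_s$ and a depth $r_s$:
\[
\begin{array}{c|ccccc}
s&0&\star&P&\lm,\ \rmk&j\text{ tokens}\\\hline
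E_s&0&2k+\frac{11}2&E_\star-\frac65-2\eta&2&2j\\[2pt]
r_s&2&1&\frac34&\frac34&\frac34
\end{array}
\]
Note that $E_s\ge2$ for $s\ne0$. The \emph{rules} are the following reversible replacements of two neighbouring symbols.
\begin{itemize}
\item[(R1)] Emission of the runner: $(\star,0)\leftrightarrow(\lm,P)$.
\item[(R2)] Motion of the runner: $(P,0)\leftrightarrow(0,P)$.
\item[(R3)] Launch of the automaton: $(0,P)\leftrightarrow(\sigma_0,\rmk)$.
\item[(R4)] The steps of the automaton, written as replacements of the contents of the two sites it reads.
\item[(R5)] Exit: $(\sigma_{\rm yes},\rmk)\leftrightarrow(0,\rmk)$.
\item[(R6)] Collisions with a defect: $(P,\star)\leftrightarrow(0,\star)$ and $(\star,\star)\leftrightarrow(0,\star)$.
\end{itemize}
The \emph{level} of a rule $\rho:(s,t)\leftrightarrow(s',t')$ is
\[
b_\rho=\max\{E_s+E_t,E_{s'}+E_{t'}\}+\tfrac15,
\]
except for (R5), where $\frac15$ is replaced by $\frac12$.

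The energy of a word is the sum of the energies of its symbols, and its \emph{height} is its energy minus $E_\star$. Starting from an isolated defect, the rules produce two kinds of words. The \emph{runner word} of length $n\ge1$ is $\lm\,0\cdots0\,P$, with $P$ at distance $n$ from $\lm$; it has height $\frac45-2\eta$. A \emph{checker word} of length $n\ge2$ is an element of $\mathcal C_n$ between the two markers; it has height $\frac12$. When a rule is applied, we replace the energy of the two symbols involved by $b_\rho$. The heights of the transitions between these words, and of the exit, are then
\begin{equation}\label{heights}
1-2\eta\ \text{ for (R1)--(R3)},\qquad\tfrac7{10}\ \text{ for (R4)},\qquad1\ \text{ for (R5)}.
\end{equation}

\subsection{The potential}

Let $M$ be an integer larger than all the numbers $b_\rho$ and $E_s+r_s$. Let $\T=(\mathbb R/L\mathbb Z)^3$ with $L$ large. The value of $L$ is immaterial, because rescaling $\T$ multiplies all times by a constant. Choose \emph{vertices} $v_s\in\T$, one for each symbol, at mutual distances larger than $4M$, with $v_0=0$. Choose also the following polygonal paths.
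\begin{itemize}
\item For each rule $\rho:(s,t)\leftrightarrow(s',t')$, a path $L_\rho$ from $v_s$ to $v_{s'}$ and a path $R_\rho$ from $v_t$ to $v_{t'}$, parametrised by a common interval. During the first and the last $2M$ units of time, both move radially at unit speed. In between, they stay at distance at least $2M$ from all vertices. We write $\gamma_\rho=(L_\rho,R_\rho)$, a path in $\T^2$.
\item For each $s\ne0$, a path $c_s$ from $v_s$ to $0$, at distance at least $2M$ from all other vertices.
\end{itemize}
In dimension three we can take all these paths simple and pairwise disjoint, except at their endpoints. For a large constant $K$, define
\begin{align}
U(x)&=\min\Bigl\{M,\ \min_s\bigl[E_s+|x-v_s|\bigr],\ \min_{s\ne0}\bigl[E_s+r_s+K\dist(x,c_s)\bigr]\Bigr\},\label{U}\\
g(x,y)&=\max_\rho\bigl[U(x)+U(y)-b_\rho-K\dist((x,y),\gamma_\rho)\bigr]_+,\\
W_A(x,y)&=U(x)-g(x,y).
\end{align}
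Thus $U$ has a conical well for each symbol, and the well of $s\neq0$ is drained by the channel $c_s$ at level $E_s+r_s$. The interaction $g$ digs a trough along $\gamma_\rho$ at level $b_\rho$. The function $W_A$ is Lipschitz, and we denote by $V_A$ the corresponding potential \eqref{chain}.

\subsection{Geometry of the landscape}

Put $\theta=2M/K$. Since $U\le M$, the rule $\rho$ contributes to $g$ only within distance $\theta$ of $\gamma_\rho$. The \emph{cell} of $s$ is $D_s=\{|x-v_s|<r_s\}$; on it, $U(x)=E_s+|x-v_s|$. Cut each path $L_\rho$, $R_\rho$ at the middle of its parameter interval. The \emph{territory} of $s$ is the union of $D_s$ and of the halves attached to $v_s$. The closures of distinct territories meet only at the cutting points. We fix $K$ so large that the three lemmas below hold.

\begin{lemma}\label{lem:geo}
{\rm(a)} If $g(x,y)>0$, then $x$ and $y$ are at distance at least $\frac32\kappa$ from all vertices, exactly one rule contributes to $g(x,y)$, and $g(y,\cdot)=0$.

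{\rm(b)} If $x\notin D_s$ is within distance $2\theta$ of the territory of $s$, then $U(x)\ge E_s+r_s$.
\end{lemma}

\begin{proof}
(a) Let $(x,y)$ be within $\theta$ of $\gamma_\rho$, and suppose that $x$ or $y$ is within $\frac32\kappa$ of a vertex. Then both are within $\frac32\kappa+2\theta$ of the vertices $v_s,v_t$ at one end of $\gamma_\rho$. For $\theta<\kappa/4$ this gives $U(x)+U(y)\le E_s+E_t+3\kappa+4\theta<b_\rho$, so $\rho$ does not contribute. Away from the vertices, the paths $L_\rho,R_\rho$ are at positive mutual distances. The other two claims follow for small $\theta$.

(b) We examine the terms of \eqref{U}. The cone and the channel of $s$ give at least $E_s+r_s$, and the other cones give at least $M$. If $s=0$, every channel gives at least $2=E_0+r_0$. If $s\ne0$, the other channels are at positive distance from the territory of $s$, so they give at least $M$ for large $K$.
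\end{proof}

In a configuration $x\in\T^N$, the sites $i,i+1$ are \emph{bonded} if $g(x_i,x_{i+1})>0$. By Lemma~\ref{lem:geo}, bonded pairs are disjoint. The \emph{units} of $x$ are the bonded pairs and the remaining single sites. A single site has energy $U(x_i)$, and a pair bonded by $\rho$ has energy
\[
U(x_i)+U(x_{i+1})-g(x_i,x_{i+1})=b_\rho+K\dist((x_i,x_{i+1}),\gamma_\rho).
\]
Then $V_A(x)$ is the sum of the energies of the units. When we move some units, new bonds with other sites can only lower $V_A$, and we may ignore them in upper bounds. Along $\gamma_\rho$, the expression on the left is at most $b_\rho$.

\begin{lemma}\label{lem:descent}
Consider any unit other than a single site at distance less than $\kappa$ from $0$ or from $v_\star$. Its sites can be moved to vertices, along a path of bounded length, so that its energy never rises by more than $\frac34$ and finally drops by at least $\kappa$.
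\end{lemma}

\begin{proof}
A bonded pair moves straight to $\gamma_\rho$, and then along it to one end. For a single site, consider the term that attains the minimum in \eqref{U}. If it is the cone of $0$ or of $\star$, move straight to the vertex. If it is the cone of another symbol $s$, move straight to $v_s$ and then along $c_s$ to $0$. If it is a channel, move straight to the channel and along it to $0$. If it is $M$, move straight to $0$.
\end{proof}

We now attach a \emph{label} to each site. A single site has label $s$ if $x_i\in D_s$, and label $\dagger$ if it lies in no cell. A pair bonded by $\rho:(s,t)\leftrightarrow(s',t')$ has labels $(s,t)$ if it is within $\theta$ of the first half of $\gamma_\rho$, and $(s',t')$ otherwise. A site with label $s$ is thus within $\theta$ of the territory of $s$, and every site in $D_s$ has label $s$.

\begin{lemma}\label{lem:label}
Let $x,x'$ differ only at site $j$, and there by at most $\theta$. Suppose that site $i$ has label $s\ne\dagger$ in $x$ and a different label in $x'$. Then $|i-j|\le1$, and one of the following holds.
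\begin{itemize}
\item[\rm(a)] Site $i$ has label $\dagger$ in $x'$, and $U(x_i')\ge E_s+r_s$.
\item[\rm(b)] In both $x$ and $x'$, site $i$ belongs to the same pair, which contains $j$ and is bonded by the same rule $\rho$. The labels of this pair in $x$ and in $x'$ are the two sides of $\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
The label of $i$ depends only on the sites $i-1,i,i+1$. The point $x_i'$ is within $2\theta$ of the territory of $s$. If its label is $\dagger$, apply Lemma~\ref{lem:geo}(b). Otherwise $x_i'$ is close to two territories. For small $\theta$, both $x_i$ and $x_i'$ are then close to the cutting point of one path $L_\rho$ or $R_\rho$, and far from all cells. This gives (b).
\end{proof}

\section{First-passage times in long chains}\label{sec:res}

\subsection{The formula for finite rings}

Consider \eqref{sde} on $\T^N$ with the potential \eqref{chain}. Let $\mu$ be the Gibbs probability measure, with density proportional to $\e^{-V/\eps}$, and let $\E$ denote its expectation. The Dirichlet form and the inverse spectral gap are
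\[
\mathcal E(F)=\eps\,\E|\nabla F|^2,\qquad\trel=\sup_F\frac{\Var F}{\mathcal E(F)}.
\]
We also consider Kramers' problem for particle $0$, with the rest of the ring initially in equilibrium. Let
\[
O_\star=\{x:|x_0-v_\star|\le\kappa\},\qquad O_0=\{x:|x_0|\le1\}.
\]
We denote by $\tlife$ the expected first-hitting time of $O_0$ for the initial distribution $\mu(\,\cdot\mid O_\star)$. Finally, put $a(n)=1+|A\cap[1,n]|$ and
\begin{equation}\label{T}
T_N(\eps)=\min_{1\le n<N}\ \max\Bigl\{n\,\e^{(1-2\eta)/\eps},\ \frac{\e^{1/\eps}}{a(n)}\Bigr\}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $A$ be decided by an automaton with $k$ pebbles. There are constants $C,\delta_0>0$ depending only on $k$, and $\eps_0>0$ depending on $W_A$, with the following property. Let $0\le\delta\le\delta_0$, and let $W$ be Lipschitz with $\|W-W_A\|_\infty\le\delta$. Then for all $N\ge3$, all $\eps\le\eps_0$ and $t\in\{\tlife,\trel\}$,
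\begin{equation}\label{main}
\eps^{C}\e^{-C\delta/\eps}\,T_N(\eps)\ \le\ t\ \le\ \eps^{-C}\e^{C\delta/\eps}\,T_N(\eps).
\end{equation}
\end{theorem}

\begin{remark}
Formula \eqref{T} can be read from the rules for saddles in series and in parallel, as used in \cite{BG10}. To reach distance $n$, the runner crosses $n$ barriers of height $1-2\eta$ in series. Up to that distance there are $a(n)$ exits of height $1$ in parallel: the channel $c_\star$, and one for each element of $A$. The computation takes place at a lower height, and its cost is negligible.
\end{remark}

For fixed $N$, and more generally if $\eps\log N\to0$, we have $\eps\log T_N\to1$ whatever $A$ is. The situation changes for exponentially long rings.

\subsection{The thermodynamic limit}

The minimum in \eqref{T} is attained at some $n\le\e^{2\eta/\eps}$. For $N\ge\e^{1/\eps}$, the quantity $T_N$ therefore equals a function $T_\infty(\eps)$ independent of $N$. In the three corollaries below, $N=N(\eps)\ge\e^{1/\eps}$ is arbitrary. They thus also apply if one first takes the upper or lower limit as $N\to\infty$ at fixed $\eps$. The proofs are given in Section~\ref{ssec:end}.

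\begin{cor}[Failure on an open set]\label{cor:open}
There exist $c>0$ and a nonempty set of Lipschitz interactions, open for the uniform norm, on which
\[
\limsup_{\eps\to0}\eps\log t-\liminf_{\eps\to0}\eps\log t\ge c
\]
for both $t=\tlife$ and $t=\trel$. This set contains trigonometric polynomials with rational coefficients.
\end{cor}

\begin{cor}[Undecidability]\label{cor:undec}
There is no algorithm which, given a trigonometric polynomial $W$ with rational coefficients, outputs a number within $1/2400$ of the interval
\[
\bigl[\liminf_{\eps\to0}\eps\log\trel,\ \limsup_{\eps\to0}\eps\log\trel\bigr].
\]
\end{cor}

\begin{cor}[Exponents and prefactors]\label{cor:real}
Let $t$ be $\tlife$ or $\trel$ for the interaction $W_A$.
\begin{itemize}
\item[\rm(a)] Let $\alpha$ be the limit of a computable sequence of rationals in $[0,1]$. For a suitable $A$, $\eps\log t\to1-2\eta\alpha/(1+\alpha)$. In particular, the activation energy of a computable interaction can exist and be noncomputable.
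\item[\rm(b)] For a suitable $A$,
\[
\log t=\frac{1-\eta}{\eps}+\frac12\sqrt{\frac{\eta\log2}{\eps}}+O(|\log\eps|).
\]
\end{itemize}
\end{cor}

\begin{remark}
The oscillation in Corollary~\ref{cor:open} is a small fraction of $\eps\log t$, and we do not know whether the ratio of the upper and lower limits can be arbitrarily large. Our results do not cover scalar particles with harmonic ferromagnetic coupling, as in \cite{BFG,BG10}. They show that a proof of an Arrhenius law for such chains in the thermodynamic limit has to use their particular structure.
\end{remark}

\section{Proofs}\label{sec:proofs}

We write $\Lambda$ for any quantity of the form $\eps^{-C}\e^{C\delta/\eps}$, with $C$ depending only on $k$. We write $c$ for constants depending on the construction of $W_A$; for small $\eps$ they are absorbed in $\Lambda$. Both may change from line to line. Put $T=T_N(\eps)$ and $n_*=2\e^{2\eta/\eps}$, and note that
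\[
\e^{(1-2\eta)/\eps}\le T\le\e^{1/\eps}.
\]
Since $2\eta<\kappa$, we can choose $\delta_0$ so small that
\begin{equation}\label{dilute}
n_*\Lambda\,\e^{-\kappa/\eps}\to0\qquad(\eps\to0)
\end{equation}
for each of the finitely many quantities $\Lambda$ occurring below.

\subsection{Changes of variables}

Let $\bar x$ be obtained by rounding each $x_i$ to the cubic grid of mesh $L/\lceil L/\eps\rceil$. Let $Q_0\subset\T$ be the cube of points that are rounded to $0$. We say that site $i$ is \emph{empty} if $|\bar x_i|<\kappa$, a \emph{defect} if $|\bar x_i-v_\star|<\kappa$, and \emph{excited} otherwise. Empty sites and defects are never bonded. Until the end of Section~\ref{ssec:tensor}, units are those of $\bar x$.

\begin{lemma}\label{lem:cv}
Let $I$ be a set of at most $2k+12$ sites. Let $\Phi(x)=x+u(\bar x)$, where $u$ vanishes outside $I$. Suppose that $V_A(\Phi x)\le V_A(x)+h+c\eps$ on a set $\mathcal S$. Then for $G\ge0$, and for any fixed values of the sites outside $I$,
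\[
\int_{\mathcal S}G(\Phi x)\,\e^{-V(x)/\eps}dx_I\le\Lambda\e^{h/\eps}\int_{\Phi(\mathcal S)}G(x)\,\e^{-V(x)/\eps}dx_I.
\]
\end{lemma}

\begin{proof}
At most $2|I|$ terms of \eqref{chain} change, so $V(\Phi x)\le V(x)+h+c\eps+4|I|\delta$. The map $\Phi$ is a translation on each of at most $(c/\eps)^{3|I|}$ cubes.
\end{proof}

If $z$ equals $\bar x$ outside $I$, then $\Phi x=x+z-\bar x$ satisfies $V_A(\Phi x)-V_A(x)\le V_A(z)-V_A(\bar x)+c\eps$, because $W_A$ is Lipschitz. It is therefore enough to compute energies for rounded configurations.

The \emph{erasure} $x^i$ is obtained by replacing $x_j$ with $x_j-\bar x_j\in Q_0$ for all $j$ in the unit of $i$. It does not increase $V_A(\bar x)$, and lowers it by at least $\kappa$ if $i$ is not empty. Lemma~\ref{lem:cv} with $I=\{i-1,i,i+1\}$ gives
\begin{equation}\label{rare}
\mu(i\text{ is not empty})\le\Lambda\e^{-\kappa/\eps}.
\end{equation}
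For $i\ne0$, the same bound holds conditionally on $O_\star$, because on $O_\star$ the erasure does not move site $0$.

\subsection{Upper bound: erasing one site}

\begin{prop}\label{prop:erase}
For smooth $F$, we have $\sum_i\E\bigl[(F(x)-F(x^i))^2\bigr]\le\Lambda T\,\E|\nabla F|^2$.
\end{prop}

\begin{proof}
We connect $\bar x$ to its erasure by a sequence of \emph{steps}. A step is a path $z(u)$, $u\in[0,1]$, of speed at most $c$, which depends only on $\bar x$. During a step, a set $J$ of at most two neighbouring sites moves, and $z(u)$ differs from $\bar x$ on a set $I$ of at most $k+5$ sites. Its \emph{height} is $\sup_uV_A(z(u))-V_A(\bar x)$, and its increment is
\[
\Delta=F(x+z(1)-\bar x)-F(x+z(0)-\bar x).
\]
Suppose that a step with given $I,J$ and height at most $h$ is used for $x\in\mathcal S$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:cv},
\begin{equation}\label{step}
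\E[\one_{\mathcal S}\Delta^2]\le\Lambda\e^{h/\eps}\,\E\bigl[\one_{\mathcal S'}|\nabla_JF|^2\bigr],
\end{equation}
where $\mathcal S'$ is the set of all points $x+z(u)-\bar x$ with $x\in\mathcal S$. We call a step \emph{cheap} if its height is at most $1-\kappa$.

\smallskip\noindent{\it The paths.}
If $i$ is empty, move it straight to $0$. If $i$ is excited, apply Lemma~\ref{lem:descent} to its unit, and then move each site of the unit to $0$ along its channel. The second stage starts at height at most $-\kappa$ and rises by at most $1$. All these steps are cheap.

Now let $i$ be a defect. Applying a rule $\rho$ will count as one step, performed as follows. Move the two sites straight to their vertices, if they are not there yet, and follow $\gamma_\rho$. Then return to its position in $\bar x$ any site other than $i$ that carries its original symbol, $0$ or $\star$. The heights of these steps are bounded as in \eqref{heights}.

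Let $m\le n_*$ attain the minimum in \eqref{T}, and let $i+n$, $1\le n\le N$, be the first site to the right of $i$ that is not empty. Recall that $m<N$. There are three cases.
\begin{enumerate}
\item \emph{$n\le m$ and $i+n$ is excited.} Apply Lemma~\ref{lem:descent} to the unit of $i+n$. Move site $i$ to $v_\star$ and along $c_\star$ to $0$. Then reverse the first stage. All steps are cheap.
\item \emph{$n\le m$ and $i+n$ is a defect.} If $n=1$, apply the second rule of (R6), which is cheap. Otherwise bring the runner to $i+n-1$ by (R1) and (R2), and apply the first rule of (R6); these steps have height at most $1-2\eta$. Then move site $i$ from $v_{\lm}$ to $0$ along its channel, which is cheap.
\item \emph{$n>m$.} We average over $a(m)$ paths. The first has a single step, of height at most $1$, which moves site $i$ to $v_\star$ and along $c_\star$ to $0$. There is one further path for each $n'\in A$ with $n'\le m$. It brings the runner to $i+n'$, applies (R3), runs the automaton until it stops, and applies (R5). Finally it removes the two markers along their channels and restores site $i+n'$; these last steps are cheap, and so are the steps of the automaton.
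\end{enumerate}
Call \emph{runner steps} those that use (R1), (R2), (R3) or the first rule of (R6). Call \emph{exit steps} those that use (R5), and the single step of the first path in case 3. The paths of case 3 have their steps (R1) and (R2) in common, as far as they go. Hence
\[
|F(x)-F(x^i)|\le\sum_{\rm runner}|\Delta|+\frac1{a(m)}\sum_{\rm exit}|\Delta|+\sum_{\rm cheap}|\Delta|,
\]
and the three sums have at most $2m$, $a(m)$ and $c\,n_*^{k+2}$ terms. Therefore
\begin{equation}\label{three}
(F(x)-F(x^i))^2\le6m\sum_{\rm runner}\Delta^2+\frac3{a(m)}\sum_{\rm exit}\Delta^2+c\,n_*^{k+2}\sum_{\rm cheap}\Delta^2.
\end{equation}

\smallskip\noindent{\it Congestion.}
A runner or exit step is specified by $i$, the set $J$ and the rule used, if any. During such a step, either $i\in J$, or site $i$ is at $v_{\lm}$ and all sites strictly between $i$ and $J$ are unchanged and empty. In the second case, $i$ is the first site to the left of $J$ that is not empty. For given $J$ and a given rule, a configuration thus belongs to $\mathcal S'$ for at most three values of $i$.

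For cheap steps a crude count suffices. For each $i$, they fall into at most $c\,n_*^{k+2}$ classes with fixed $I$ and $J$, all located within distance $n_*+1$ of $i$. A given site therefore moves in at most $c\,n_*^{k+3}$ classes, counting all $i$.

Summing \eqref{three} over $i$ and using \eqref{step}, we bound the left-hand side of the proposition by
\[
\Lambda\Bigl[m\,\e^{(1-2\eta)/\eps}+\frac{\e^{1/\eps}}{a(m)}+n_*^{2k+5}\e^{(1-\kappa)/\eps}\Bigr]\E|\nabla F|^2.
\]
The first two terms are at most $T$. The third is at most $c\,\e^{(1-2\eta)/\eps}\le cT$, since $(4k+12)\eta=\frac1{25}<\kappa$.
\end{proof}

\subsection{Upper bound: from single sites to the ring}\label{ssec:tensor}

Put $\mathcal D_i(x)=(F(x)-F(x^i))^2+|\nabla_iF(x)|^2$.

\begin{prop}\label{prop:tensor}
For smooth $F$, we have $\Var F\le\Lambda\sum_i\E\,\mathcal D_i$.
\end{prop}

\begin{proof}
{\it Step 1: reduction to arcs.}
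Condition on all sites outside $\{j-1,j,j+1\}$. By Lemma~\ref{lem:cv}, applied to the erasure of $j$, the event $x_j\in Q_0$ has conditional probability at least $1/\Lambda$. On $Q_0$, the conditional density of $x_j$ varies by at most a factor $\Lambda$. So there is $p=1/\Lambda$ such that the conditional law of $x_j$ dominates $p$ times the uniform law on $Q_0$. We fix this $p$ and set $n_0=\lceil8/p\rceil+8$.

Suppose that $N>2n_0+4$. Consider the dynamics that resamples each of the $N$ arcs $B$ of $n_0$ sites, at rate one, from its conditional law under $\mu$. Take two configurations that differ at one site. Resampling any of the $n_0$ arcs containing that site removes the discrepancy.

Two other arcs are adjacent to the discrepancy. In each of them, we couple the two conditional laws by trying to match every second site, moving away from the discrepancy. Each attempt, except possibly at the far end of the arc, succeeds with probability at least $p$. After a success, the Markov property allows us to match all remaining sites. This creates at most $2/p+2$ discrepancies on average.

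The expected Hamming distance thus contracts at rate at least $n_0-2(2/p+2)\ge n_0/2$. By path coupling \cite{BD}, the oscillation of any bounded function decays at this exponential rate. The spectral theorem then gives
\begin{equation}\label{block}
\frac{n_0}2\Var F\le\sum_B\E\Var_BF,
\end{equation}
where $\Var_B$ is the variance conditional on the sites outside $B$.

Enlarge an arc $B$ by one site at each end. Condition on the sites outside the enlarged arc, on whether each of the two added sites is bonded to its outer neighbour, and on its value if it is. Let $\nu$ be the conditional law, and $B'$ the set of sites that remain free. The conditioning does not involve $B$, so $\E\Var_BF\le\E\Var_\nu F$. Every unit that meets $B'$ is contained in $B'$, and erasing it preserves the conditioning. If $N\le2n_0+4$, we take instead $\nu=\mu$, with $B'$ the whole ring. In both cases $|B'|\le\Lambda$, and it suffices to prove that
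\begin{equation}\label{goal}
\Var_\nu F\le\Lambda\sum_{i\in B'}\nu(\mathcal D_i).
\end{equation}

\smallskip\noindent{\it Step 2: removing the nonempty units.}
Let $\mathcal A_l$ be the event that exactly $l$ units in $B'$ are not empty. Put $X=F-\nu(F\mid\mathcal A_0)$ and $u_l=\nu(X^2\one_{\mathcal A_l})$. Erasing the first nonempty unit maps $\mathcal A_l$ into $\mathcal A_{l-1}$. By Lemma~\ref{lem:cv},
\[
u_l\le2\sum_{i\in B'}\nu(\mathcal D_i\one_{\mathcal A_l})+2|B'|\Lambda\e^{-\kappa/\eps}u_{l-1}\qquad(l\ge1).
\]
By \eqref{dilute}, the last coefficient is at most $\frac12$. Summing over $l$ gives
\begin{equation}\label{sum}
\Var_\nu F\le2u_0+4\sum_{i\in B'}\nu(\mathcal D_i).
\end{equation}

\smallskip\noindent{\it Step 3: the empty phase.}
Let $\nu_0=\nu(\,\cdot\mid\mathcal A_0)$. Let $\pi$ be the law with density proportional to $\e^{-U/\eps}$ on the set of empty values. On $\mathcal A_0$, all terms $g$ involving $B'$ vanish. Hence $\nu_0$ is the product measure $\pi^{\otimes B'}$, reweighted by a nearest-neighbour interaction bounded by $\delta$.

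Take independent samples $x,y$ of $\nu_0$, and pass from $x$ to $y$ by replacing the sites one at a time, from left to right. Exchanging the initial segments of $x$ and $y$ changes their joint density by at most a factor $\e^{8\delta/\eps}$. The one-site marginals of $\nu_0$ are within a factor $\e^{4\delta/\eps}$ of $\pi$. Consequently,
\[
\Var_{\nu_0}F\le\Lambda\sum_{j\in B'}\mathbf E\bigl[(F(z)-F(z'))^2\bigr],
\]
where $z$ has law $\nu_0$, and $z'$ is $z$ with site $j$ replaced by an independent sample of $\pi$. The law of $z'$ is at most $\Lambda\nu_0$.

We compare $F(z)$ with $F(z')$ through the erasures $z^j$ and $z'^j$. The two outer differences contribute at most $\Lambda\nu_0(\mathcal D_j)$. The configurations $z^j$ and $z'^j$ differ only at site $j$. Given the other sites, their values at $j$ have a joint density bounded by $\Lambda$ with respect to the uniform law on $Q_0^2$. Conversely, the uniform law on $Q_0$ is at most $\Lambda$ times the conditional law of site $j$ under $\nu_0$. The Poincar\'e inequality on the cube $Q_0$ thus bounds the middle difference by $\Lambda\nu_0(|\nabla_jF|^2)$.

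It follows that $u_0\le\Lambda\sum_j\nu(\mathcal D_j)$. Together with \eqref{sum}, this proves \eqref{goal}.
\end{proof}

\subsection{Lower bound}

\begin{prop}\label{prop:test}
There is a smooth function $F:\T^N\to[0,1]$ such that
\[
F=0\text{ on }O_0,\qquad\mu(F=1\mid O_\star)\ge\tfrac12,\qquad\mathcal E(F)\le\Lambda\,\mu(O_\star)/T.
\]
\end{prop}

\begin{proof}
Let $m=\lceil T\e^{-(1-2\eta)/\eps}\rceil\le n_*$ and $m'=\min\{m,N\}-1$. Then
\begin{equation}\label{mchoice}
m\,\e^{(1-2\eta)/\eps}\ge T,\qquad\e^{1/\eps}/a(m')\ge T.
\end{equation}
For $m'\ge1$, the second inequality follows from \eqref{T} with $n=m'$, because $m'\e^{(1-2\eta)/\eps}<T$. For $m'=0$, it reads $T\le\e^{1/\eps}$.

\smallskip\noindent{\it The test function.}
Let the \emph{window} be the set of sites $0,\dots,\min\{m,N-1\}$. We read the labels in the window, and ignore zeros at the right end. Define
\[
f(x)=\begin{cases}1&\text{if they form the word $\star$},\\
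1-n/m&\text{if they form a runner or checker word of length $n$},\\
0&\text{otherwise.}\end{cases}
\]
Let $F$ be the convolution of $f$, in each variable $x_i$, with a smooth kernel supported in the ball of radius $\eps$.

Clearly $F=0$ on $O_0$. Also $F=1$ if $x\in O_\star$ and all other sites of the window are empty. By \eqref{rare} and \eqref{dilute}, this has probability at least $\frac12$ given $O_\star$. Finally,
\begin{equation}\label{grad}
|\nabla_jF(y)|\le c\,\eps^{-1}\sup|f(x)-f(x')|,
\end{equation}
where the supremum is over pairs $x,x'$ that differ only at site $j$, and that are within $\eps$ of $y$ at every site.

\smallskip\noindent{\it The jumps of $f$.}
Consider such a pair with $f(x)\ne f(x')$. We may assume that $f(x)>0$. Let $S$ be the union of the units of $x'$ that contain one of the sites $j-1,j,j+1$, or a site of the window whose label in $x$ is not $0$. Then $0\in S$ and $|S|\le2k+12$. Put
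\[
H_S(y)=\sum_{i\in S}U(y_i)-\sum_{i:\ \{i,i+1\}\cap S\ne\emptyset}g(y_i,y_{i+1}),
\]
so that $H_S(x')$ is the total energy of these units.

By Lemma~\ref{lem:label}, each unit of $x'$ has at least the energy of the labels that its sites in the window carry in $x$. There is an excess of $r_s$ if a label $s$ turns into $\dagger$. If a rule $\rho$ is applied, the pair concerned has energy at least $b_\rho$. We obtain $H_S(x')\ge E_\star+h$, with $h$ as in the following list.
\begin{enumerate}
\item \emph{Rule (R1) or (R2) is applied in the window.} The jump of $f$ is $1/m$, and $h=1-2\eta$. There are at most $c\,m$ choices of $(j,S)$.
\item \emph{Rule (R5) is applied forwards in the window, or the label $\star$ turns into $\dagger$.} Then $h=1$. By \eqref{sound}, (R5) applies to one checker word of each length $n\in A$ and to no other. Since $f(x)>0$, we have $n\le m'$. There are thus at most $c\,a(m')$ choices of $(j,S)$.
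\item \emph{Any other jump.} Then $h=\frac54$, and there are at most $c\,m^{k+3}$ choices of $(j,S)$.
\end{enumerate}
Let us justify the last item. If a label $0$ turns into $\dagger$, the height is at least $2$. If a nonzero label of a runner or checker word does, it is at least $\frac12+\frac34$. If a rule involves a site outside the window with a nonzero label in $x$, the height is at least $2$.

In the remaining cases, a rule is applied to the word of $x$ padded with zeros. Rules (R3) and (R4), in either direction, do not change $f$. Rule (R6) cannot be applied forwards. Applied backwards, (R5) and (R6) add a symbol of energy at least $2$. The runner cannot leave the window, because either the window is the whole ring or $f$ vanishes when the runner reaches its last site. The number of choices in item 3 accounts for the length of the word, the positions of the $k+1$ tokens, and $j$.

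\smallskip\noindent{\it The energy.}
The function $H_S$ depends on a bounded number of sites, so $H_S(y)\ge E_\star+h-c\eps$. Translate $y_0$ into the grid cube containing $v_\star$, and the other sites of $S$ into $Q_0$. All terms $g$ involving $S$ then vanish. Hence $V_A$ decreases by at least $h-c\eps$, and the image lies in $O_\star$. Lemma~\ref{lem:cv} yields
\[
\mu\bigl(H_S\ge E_\star+h-c\eps\bigr)\le\Lambda\e^{-h/\eps}\mu(O_\star).
\]
Summing \eqref{grad} over all choices of $(j,S)$, we obtain
\[
\mathcal E(F)\le\Lambda\,\mu(O_\star)\Bigl[\frac{\e^{-(1-2\eta)/\eps}}m+a(m')\,\e^{-1/\eps}+m^{k+3}\e^{-5/(4\eps)}\Bigr].
\]
By \eqref{mchoice}, the first two terms are at most $1/T$. The third is at most $\e^{-1/\eps}\le1/T$, since $2\eta(k+3)<\frac14$.
\end{proof}

\subsection{Proofs of the main results}\label{ssec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:erase} and~\ref{prop:tensor} give $\trel\le\Lambda T$. By \eqref{rare}, $\mu(O_0)\ge\frac12$. The function of Proposition~\ref{prop:test} therefore satisfies $\Var F\ge\mu(F=0)\mu(F=1)\ge\frac14\mu(O_\star)$, which gives $\trel\ge T/\Lambda$.

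Every function $G$ vanishing on $O_0$ satisfies $\Var G\ge\frac12\E G^2$. So the spectrum of the negative generator, killed on $O_0$, is bounded below by $1/(2\trel)$. For the initial distribution $\mu(\,\cdot\mid O_\star)$, the hitting time $\tau$ of $O_0$ then satisfies
\[
\mathbb P(\tau>u)\le\mu(O_\star)^{-1/2}\e^{-u/(2\trel)}.
\]
Since $\mu(O_\star)\ge\e^{-c/\eps}$ uniformly in $N$, we get $\tlife\le c\,\eps^{-1}\trel\le\Lambda T$.

Conversely, let $w(x)$ be the expected time spent in $O_\star$ before $\tau$, starting from $x$. Then $\mathcal E(w,G)=\E[G\one_{O_\star}]$ for all $G$ vanishing on $O_0$. By the Cauchy--Schwarz inequality and Proposition~\ref{prop:test},
\[
\mu(O_\star)\,\tlife\ge\E[w\one_{O_\star}]=\mathcal E(w)\ge\frac{\E[F\one_{O_\star}]^2}{\mathcal E(F)}\ge\frac{\mu(O_\star)\,T}{\Lambda}.\qedhere
\]
\end{proof}

For the corollaries, we evaluate $T_\infty$. Let $n(\eps)$ be the least $n$ with $n\,a(n)\ge\e^{2\eta/\eps}$. The sequence $n\,a(n)$ is strictly increasing, and the ratio of two consecutive terms is at most $4$. Hence every large integer equals $n(\eps)$ for some $\eps$, and for $n=n(\eps)$ we have, up to constant factors,
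\begin{equation}\label{eval}
n\,a(n)\asymp\e^{2\eta/\eps},\qquad T_\infty(\eps)\asymp n\,\e^{(1-2\eta)/\eps}.
\end{equation}
With $\alpha_n=\log a(n)/\log n$, this gives
\begin{equation}\label{alpha}
\eps\log T_\infty(\eps)=1-\frac{2\eta\,\alpha_{n(\eps)}}{1+\alpha_{n(\eps)}}+O(\eps).
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:open}]
Let $A$ be the set of $n\ge2$ such that $\lfloor\log_2n\rfloor$ is a power of two. It is decided by repeated halving of counters. We have $\limsup\alpha_n=1$ and $\liminf\alpha_n=\frac12$. By \eqref{alpha}, the lower and upper limits of $\eps\log T_\infty$ are $1-\eta$ and $1-\frac23\eta$.

Choose $0<\delta\le\delta_0$ with $C\delta\le\eta/10$. By \eqref{main}, the claim holds with $c=\eta/10$ on the ball $\|W-W_A\|_\infty<\delta$. Trigonometric polynomials with rational coefficients are dense in the continuous functions.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:undec}]
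It is undecidable whether a two-counter machine, started with zero counters, halts \cite{Min}. Given such a machine, let $A$ be the set of $n\ge2$ such that it halts within $n-2$ steps. This set is decided with three pebbles, two for the counters and one for the time. Thus $\eta=1/600$, and $C,\delta_0$ do not depend on the machine.

Fix a rational $0<\delta\le\delta_0$ with $C\delta\le\eta/10$. The construction of $W_A$ is effective, since the vertices and the polygonal paths can be given rational data. We can therefore compute a trigonometric polynomial $W$ with rational coefficients such that $\|W-W_A\|_\infty\le\delta$.

If the machine does not halt, then $A$ is empty and $\eps\log T_\infty\to1$. If it halts, then $A$ contains all large integers and $\eps\log T_\infty\to1-\eta$. By \eqref{main}, the interval in the statement lies within $\eta/10$ of $1$ in the first case, and of $1-\eta$ in the second. Comparing an output of precision $\eta/4=1/2400$ with $1-\eta/2$ would decide the halting problem.
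\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:real}]
(a) Let $\beta_r$ be the last term of the sequence that its program outputs within $r$ steps, or $0$ if there is none. Then $\beta_r\to\alpha$. For $r\ge1$, let $A$ contain exactly the first $2^{\lfloor\beta_rr\rfloor}$ integers of $[2^r,2^{r+1})$. This set is decidable with $O(\log n)$ cells, and $\alpha_n\to\alpha$. Apply \eqref{alpha} and \eqref{main} with $\delta=0$. The number $\eta$ is rational, so the limit is noncomputable whenever $\alpha$ is. An example is $\alpha=\sum_{j\in H}2^{-j}$, where $H\subset\{1,2,\dots\}$ is the halting set.

(b) Take instead the first $2^{r-\lfloor\sqrt r\rfloor}$ integers of $[2^r,2^{r+1})$. Then $a(n)\asymp n\,2^{-\sqrt{\log_2n}}$. By \eqref{eval},
\[
\log n(\eps)=\frac\eta\eps+\frac12\sqrt{\frac{\eta\log2}{\eps}}+O(1),
\]
and \eqref{main} with $\delta=0$ completes the proof.
\end{proof}

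\end{document}
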